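\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\Q}{{\bf Q}}
\nc{\Z}{{\bf Z}}
\nc{\R}{{\bf R}}
\nc{\C}{{\bf C}}
\nc{\F}{{\bf F}}
\nc{\A}{{\bf A}}
\nc{\Qp}{\Q_p}
\nc{\G}{{\mathcal{G}}}
\nc{\OO}{{\mathcal{O}}}
\nc{\PP}{{\mathcal{P}}}
\nc{\p}{{\mathfrak{p}}}
\nc{\pbar}{\overline{\p}}
\nc{\fa}{{\mathfrak{a}}}
\nc{\fb}{{\mathfrak{b}}}
\nc{\ff}{{\mathfrak{f}}}
\nc{\rb}{\overline{\rho}}
\nc{\Gb}{\overline{\Gamma}}
\nc{\Nb}{\overline{N}}
\nc{\Fpb}{\overline{\F}_p}
\nc{\ord}{\mathrm{ord}}
\nc{\gal}{\mathop{\rm Gal}}
\nc{\Aut}{\mathop{\rm Aut}}
\nc{\Out}{\mathop{\rm Out}}
\nc{\Nrd}{\mathop{\rm Nrd}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Simple groups unramified away from one prime}
\author{Claude}
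\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $E$ be an imaginary quadratic field and $p$ a prime which splits
  in $E$.  We prove that for all primes $n$ in a set of density one,
  $E$ has a Galois extension unramified away from $p$ whose group is
  $SL_n(p^k)$ or $SU_n(p^k)$ for some $k$, or $A_n$, or $S_n$.  In
  particular, infinitely many almost simple groups are Galois groups
  of extensions of $\Q(\sqrt{-7})$ unramified away from $2$, and
  infinitely many non-abelian simple groups are Galois groups of such
  extensions of $\Q(\sqrt{-7},\zeta_8)$.
\end{abstract}

\maketitle

An extension of a number field $k$ is unramified away from $p$ if
every finite place which ramifies in it lies above $p$.  Let $\G_p(k)$
be the set of Galois groups of finite Galois extensions of $k$ with
this property.  We are interested in the non-abelian simple groups in
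$\G_p(k)$.

For $\G_2(\Q)$, most known results are negative.  Building on
\cite{tate, harb}, Jones showed that no number field of degree $9$
through $15$ is unramified away from $2$, and he excluded many simple
groups \cite{jones, jones-simple}.  In the other direction,
Demb\'el\'e found a non-solvable group in $\G_2(\Q)$ by computing with
Hilbert modular forms \cite{dembele}, and examples for $p=3$, $5$, $7$
followed \cite{dgv, dieulefait}.  These constructions give finitely
many groups for each $p$.  The published methods which give infinite
families \cite{chenevier, chenevier-clozel, kls, rv} all need
ramification above at least two rational primes, and we know of no
published pair $(k,p)$ for which $\G_p(k)$ contains infinitely many
non-abelian simple groups.  Here we give such a pair for every $p$,
with $[k:\Q]\leq 4$.  We do not reach $k=\Q$, and it remains open
whether $\G_2(\Q)$ contains a non-abelian simple group.

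Our fields come from automorphic forms on the unitary groups used by
Chenevier \cite{chenevier}.  The usual way to force a mod $p$ Galois
representation to be irreducible is to make it irreducible on a
decomposition group at a second prime.  With no second prime
available, we go to the opposite extreme.  We arrange that the
representation is triangular at $p$, and that a power of Frobenius is
a scalar whose order is the dimension $n$.  Class field theory then
gives irreducibility, and the same scalar nearly determines the image.
The representations are constructed in section~\ref{sec:reps}, and the
main results are in section~\ref{sec:groups}.

Throughout, $E$ is an imaginary quadratic field with discriminant $-d$
and class number $h$, and $p$ is a prime which splits in $E$ as
$\p\pbar$.  We let $m$ be the order of $\p\pbar^{-1}$ in the class
group, and we fix a generator $u$ of $(\p\pbar^{-1})^m$.  Note that
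$m\mid h$ and $u\overline{u}=1$.  The letter $n$ always denotes a
prime with
\[ n>\max(3,\,p,\,d,\,h), \]
and $\ell$ denotes a prime different from $p$.  Implied constants
depend only on $E$ and $p$.  We write $G_k$ for the absolute Galois
group of $k$, $\sigma\in G_\Q$ for a complex conjugation, $\epsilon$
for the $p$-adic cyclotomic character, and $\omega$ for its reduction.
The finite adeles of $\Q$ are $\A_f$, and a superscript $p$ means that
the factor at $p$ is omitted.

\section{Galois representations}
\label{sec:reps}
In this section we construct, for each large prime $n$, an irreducible
$n$-dimensional mod $p$ representation of $G_E$ which is unramified
away from $p$.

\subsection{A unitary group}
Since $n$ is odd, there is a central division algebra $B$ of degree
$n$ over $E$, with an involution $*$ of the second kind, whose unitary
group $U=\{g : gg^*=1\}$ over $\Q$ has the following properties (see
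\cite[\S2]{clozel} and \cite{chenevier}):
\begin{enumerate}
\item $U(\R)$ is compact;
\item $U$ is quasi-split at every $\ell\neq p$;
\item $D=B\otimes_E E_\p$ is a division algebra, and
  $U(\Qp)\cong D^\times$.
\end{enumerate}
Let $U_1\subset U$ be the kernel of the reduced norm $\Nrd$.

We take $K_p=\OO_D^\times$.  For $\ell\neq p$, we take $K_\ell$ to be
a maximal compact subgroup of $U(\Q_\ell)$ which is very special in
the sense of \cite[\S3.6]{labesse}.  We choose it hyperspecial if
$\ell\nmid d$, and coming from one integral model for almost all
$\ell$.  Let $K=K^p\times K_p$ be the product of these groups, and let
\[ X = U(\Q)\backslash U(\A_f)/K\, . \]
This is a finite set.  A uniformizer $\varpi$ of $D$ normalizes $K$,
so it acts on $X$ by right multiplication.  The element $u$ is central
in $U(\Q)$, lies in every $K_\ell$, and lies in $\varpi^{nm}K_p$ at
$p$.  Hence $\varpi^{nm}$ acts trivially on $X$.  Our aim is to show
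that $\varpi^m$ does not.

We will need a description of $K_\ell$ by lattices.  The algebra
$B\otimes\Q_\ell$ is the endomorphism algebra of a Hermitian space
$V_\ell$ of rank $n$ over $E\otimes\Q_\ell$, with $*$ the adjoint.  If
$\ell\nmid d$, then after scaling the form, $K_\ell$ is the stabilizer
of a self-dual lattice $\Lambda_\ell$.  If $\ell\mid d$, let
$\Lambda_\ell$ be maximal among the $K_\ell$-stable lattices which are
contained in their duals.  Then $\ell\Lambda_\ell^\vee\subseteq
\Lambda_\ell$.  Indeed, if the least $j$ with
$\ell^j\Lambda_\ell^\vee\subseteq\Lambda_\ell$ were at least $2$, then
$\Lambda_\ell+\ell^{j-1}\Lambda_\ell^\vee$ would contradict
maximality.  Since $K_\ell$ is maximal compact, it is the full
stabilizer of $\Lambda_\ell$.  So, $K^p$ is the stabilizer in
$U(\A_f^p)$ of $\Lambda=\prod_\ell\Lambda_\ell$, and
\begin{equation}\label{dual}
  d\Lambda^\vee\subseteq\Lambda\subseteq\Lambda^\vee\, .
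\end{equation}

\begin{lemma}\label{mass}
  We have
  \[ |X|\geq\prod_{j=1}^{n-1}\frac{j!}{(2\pi)^{j+1}}\, . \]
  In particular, $\log|X|\geq n^2$ for $n$ sufficiently large.
\end{lemma}
\begin{proof}
  The group $U_1$ is absolutely almost simple and simply connected,
  with exponents $1,\dots,n-1$, and it is compact at infinity.  The
  group $K_1=K\cap U_1(\A_f)$ is contained in the product $P$ of a
  coherent family of parahoric subgroups.  By Prasad's formula
  \cite[\S\S3--4]{prasad}, the mass of $U_1(\Q)\backslash U_1(\A_f)/P$
  is the displayed product multiplied by a positive power of $d$, by
  the Tamagawa number $1$, and by local factors which are greater than
  $1$.  The number of double cosets is at least the mass.  So, it is
  enough to show that $U_1(\Q)\backslash U_1(\A_f)/K_1\to X$ is
  injective.

  Suppose $g'=\delta g\kappa$ with $g,g'\in U_1(\A_f)$, $\delta\in
  U(\Q)$, and $\kappa\in K$.  Then $\Nrd(\delta)$ is a unit at every
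  finite place, so it is a root of unity in $E$.  As $n>3$, it equals
  $\zeta^n$ for a root of unity $\zeta\in E$.  Now $\zeta$ is central
  in $U(\Q)$ and lies in $K$, so we may replace $\delta$ and $\kappa$
  with $\delta\zeta^{-1}\in U_1(\Q)$ and $\zeta\kappa\in K_1$.

  Finally, the logarithm of the product is asymptotic to
  $\frac12n^2\log n$ by Stirling's formula.
\end{proof}

\subsection{Fixed classes}
We now bound the number of points of $X$ fixed by $\varpi^m$.  The
comparison with Lemma~\ref{mass} is in the spirit of the proof that
most definite lattices of large rank have no automorphisms other than
$\pm1$ \cite{bannai}.  Because $B$ is a division algebra of prime
degree, there is only one kind of automorphism to consider.

\begin{lemma}\label{gamma}
  Suppose the class of $g\in U(\A_f)$ in $X$ is fixed by $\varpi^m$.
  Then there is a $\gamma\in U(\Q)$ with $\gamma^n=u$ and
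  $g^{-1}\gamma g\in K^p\times U(\Qp)$.
\end{lemma}
\begin{proof}
  Let $\Delta=U(\Q)\cap g(K^p\times U(\Qp))g^{-1}$, and let
  $\nu=\ord_\p\circ\Nrd\colon\Delta\to\Z$.  The kernel of $\nu$ is
  $U(\Q)\cap gKg^{-1}$, which is finite because $U(\R)$ is compact.

  Suppose $\zeta\in B$ is a root of unity which is not in $E$.  Then
  $E(\zeta)$ is a field of degree $n$ over $E$.  The even number
  $[\Q(\zeta):\Q]$ is $n$ or $2n$, so it is $2n$, and
  $E\subset\Q(\zeta)$.  Since $n>3$ is prime, this forces $2n+1$ to be
  prime and $\Q(\zeta)=\Q(\zeta_{2n+1})$.  Then $d=2n+1$,
  contradicting $n>d$.  Hence the kernel of $\nu$ is the group of
  roots of unity in $E$.

  By hypothesis, there is a $\gamma\in U(\Q)$ with $g^{-1}\gamma g\in
  \varpi^mK$.  Both $\gamma$ and $u$ lie in $\Delta$, and
  $\nu(\gamma^n)=nm=\nu(u)$.  So $\gamma^n/u$ is a root of unity in
  $E$, and we can make it $1$ by multiplying $\gamma$ by another.
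\end{proof}

\begin{lemma}\label{order}
  Let $M=E(\gamma)$ where $\gamma^n=u$.  Let $\OO=\OO_M[1/p]$, let
  $R=\OO_E[1/p][\gamma]$, and let $\ff$ be the conductor of $R$ in
  $\OO$.  Then $[M:E]=n$, the class number of $M$ is at most
  $\exp(O(n\log n))$, and $\OO/\ff$ is an $\F_n$-vector space of
  dimension at most $6$.
\end{lemma}
\begin{proof}
  The valuations of $u$ at $\p$ and $\pbar$ are $\pm m$, which are
  prime to $n$.  So $x^n-u$ is irreducible, and $M/E$ is totally and
  tamely ramified above $p$.  The discriminant of $x^n-u$ is $\pm
  n^nu^{n-1}$.  Therefore $R$ agrees with $\OO$ away from $n$, and the
  absolute discriminant of $M$ satisfies $D_M\leq(dp^2n^2)^n$.  By
  Minkowski's bound, every ideal class contains an ideal of norm at
  most $D_M^{1/2}$.  There are at most $D_M\zeta_M(2)\leq
  D_M\zeta(2)^{2n}$ of these, which bounds the class number.

  Let $F$ be a completion of $E$ above $n$, so $F/\Q_n$ is unramified.
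  If $u$ is an $n$th power in $F$, then $M\otimes_EF\cong F\times
  F(\zeta_n)$, with discriminant exponent $n-2$.  Otherwise,
  $M\otimes_EF$ is a field of degree $n$ over $F$.  It does not
  contain $\zeta_n$, so it is not Galois over $F$.  Hence it is
  totally and wildly ramified, with discriminant exponent at least
  $n$.  The discriminant exponent of $R$ is $n$, so in both cases
  $\OO/R$ has length at most $1$ at this place.

  Thus $\OO/R$ is an $\F_n$-vector space of dimension at most $2$.
  The ring $R/\ff$ acts faithfully on it, so $n\in\ff$ and $R/\ff$ has
  dimension at most $4$.
\end{proof}

\begin{prop}\label{fixed}
  The number of points of $X$ fixed by $\varpi^m$ is at most
  $\exp(O(n\log n))$.
\end{prop}
\begin{proof}
  We may assume there is a fixed point, and so by Lemma~\ref{gamma} we
  can fix $\gamma_0\in U(\Q)$ with $\gamma_0^n=u$.  We use the
  notation of Lemma~\ref{order} for $M=E(\gamma_0)$.  This is a
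  maximal subfield of $B$, and it is stable under $*$.  Let $M^+$ be
  the fixed field of $*$ in $M$, so $[M^+:\Q]=n$.  The restricted
  product of the $V_\ell$ is free of rank one over $M\otimes\A_f^p$.
  After choosing a generator, its compact open $R$-submodules
  correspond to the fractional $R$-ideals of $M$.

  Let $x$ be a fixed point, represented by $g$, and let $\gamma$ be as
  in Lemma~\ref{gamma}.  By the Skolem--Noether theorem,
  $\gamma=b\gamma_0b^{-1}$ for some $b\in B^\times$.  Since $\gamma$
  and $\gamma_0$ are both unitary, $b^*b$ commutes with $\gamma_0$.
  We put
  \[ a=(b^*b)^{-1}\in M^+,\qquad y=b^{-1}g^p,\qquad \fa=y\Lambda\, . \]
  Then $yy^*=a$.  Also $y^{-1}\gamma_0y\in K^p$, so $\fa$ is a
  fractional $R$-ideal.  For $t\in M^\times$, replacing $b$ with
  $bt^{-1}$ replaces the pair $(\fa,a)$ with $(t\fa,tt^*a)$.  We call
  these two pairs equivalent.

  We claim that the pair determines $x$ up to a power of $\varpi$.
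  Suppose $x'$, with data $g'$, $b'$, $y'$, gives the same pair.  Then
  $\kappa=y^{-1}y'$ satisfies $\kappa\Lambda=\Lambda$ and
  $\kappa\kappa^*=1$, so $\kappa\in K^p$.  Similarly,
  $\delta=b'b^{-1}$ satisfies $\delta^*\delta=1$, so $\delta\in
  U(\Q)$.  We have $g'^p=\delta g^p\kappa$, and the claim follows from
  $U(\Qp)=\varpi^\Z K_p$.  Hence each equivalence class of pairs
  accounts for at most $nm$ fixed points.

  First we count the ideals $\fa$ up to $M^\times$.  After scaling, we
  may assume that $\fb=\fa\OO$ is in a fixed set of representatives
  for the class group of $\OO$.  Then
  $\ff\fb=\ff\fa\subseteq\fa\subseteq\fb$.  By Lemma~\ref{order},
  there are at most $\exp(O(n\log n))$ choices for $\fb$, and at most
  $n^{36}$ choices of $\fa$ for each.

  Now fix $\fa$.  Its dual is $\fa^\vee=(y^*)^{-1}\Lambda^\vee=
  a^{-1}y\Lambda^\vee$, so \eqref{dual} gives
  \[ da\,\fa^\vee\subseteq\fa\subseteq a\,\fa^\vee\, . \]
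  If $(\fa,a')$ is another pair which occurs, then $da'/a$ and $da/a'$
  both map $\fa^\vee$ into itself.  So they lie in
  $\OO^+=\OO_{M^+}[1/p]$, and $da'/a$ generates an ideal of $\OO^+$
  dividing $d^2$.  There are at most $d^{2n}$ such ideals, and each
  determines $a'$ up to a unit of $\OO^+$.  Let $W$ be the group of
  units of $\OO^+$ which are congruent to $1$ modulo $\ff$.  If $t\in
  W$, then $t\in R^\times$, so $(\fa,a')$ is equivalent to
  $(\fa,t^2a')$.  The group $W$ has index at most $n^6$ in
  $(\OO^+)^\times$, and it can be generated by $2n$ elements.  So
  $W^2$ has index at most $2^{2n}n^6$.

  Thus each $\fa$ occurs in at most $(2d)^{2n}n^6$ inequivalent pairs.
  Multiplying the bounds gives the result.
\end{proof}

\begin{cor}\label{form}
  If $n$ is sufficiently large, then $U$ has an automorphic
  representation $\pi$ such that
  \begin{enumerate}
  \item $\pi_\infty$ is trivial;
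  \item $\pi_\ell$ has a non-zero $K_\ell$-fixed vector for every
    $\ell\neq p$;
  \item $\pi_p=\chi\circ\Nrd$, where $\chi$ is an unramified character
    of $E_\p^\times$ of finite order divisible by $n$;
  \item $\pi$ is not one-dimensional.
  \end{enumerate}
\end{cor}
\begin{proof}
  By Lemma~\ref{mass} and Proposition~\ref{fixed}, $\varpi^m$ acts
  non-trivially on $X$.  So, on complex functions on $X$, the operator
  $\varpi$ has an eigenvalue $\xi$ with $\xi^{nm}=1$ and $\xi^m\neq1$.
  The order of $\xi$ is divisible by $n$.  Some irreducible summand
  $\pi$ of $L^2(U(\Q)\backslash U(\A_f))$ has a $K$-fixed vector on
  which $\varpi$ acts by $\xi$.  Since $K_p$ is normal in $D^\times$
  with quotient generated by $\varpi$, we have (1)--(3).

  Suppose $\pi$ is a character.  It is trivial on $U_1(\Q_\ell)$ for
  $\ell\neq p$, since this group is perfect.  Moreover,
  $u\in\Nrd(K_\ell)$.  This is clear if $K_\ell$ is hyperspecial.  If
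  $\ell\mid d$, then the center of $U(\Q_\ell)$ is a profinite group
  of order prime to $n$ contained in $K_\ell$, and $u$ is the $n$th
  power of one of its elements.  By the Hasse principle for $U_1$,
  there is a $\delta\in U(\Q)$ with $\Nrd(\delta)=u$.  Then
  $\pi_\ell(\delta)=1$ for all $\ell\neq p$, and so
  $1=\pi(\delta)=\xi^m$, a contradiction.
\end{proof}

\subsection{Reduction modulo $p$}
We use two known results.  The first is base change for $U$, due to
Clozel and Labesse \cite[Appendix~A]{labesse}, with the local
statements of \cite{harris-labesse}, followed by the
Jacquet--Langlands transfer \cite[\S VI.1]{harris-taylor}.  These are
put together for the groups $U$ and $K_\ell$ used here, including the
primes $\ell\mid d$, in \cite{chenevier}.  The transfer lies in the
discrete spectrum of $GL_n$.  Since $n$ is prime, it is cuspidal
unless it is one-dimensional, in which case $\pi$ is also.  So we have
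the following.
\begin{itemize}
\item[(A)] If $\pi$ is as in Corollary~\ref{form}, then there is a
  conjugate self-dual cuspidal automorphic representation $\Pi$ of
  $GL_n$ over $E$ such that $\Pi_\infty$ has the infinitesimal
  character of the trivial representation, $\Pi$ is unramified at all
  finite places not above $p$, and $\Pi_\p$ is the Steinberg
  representation twisted by $\chi\circ\det$.
\end{itemize}
The second is the existence of Galois representations
\cite{harris-taylor}, together with local-global compatibility above
$p$ \cite[Theorem~A]{blggt}.  We fix an isomorphism
$\overline{\Q}_p\cong\C$, and write $\rho^\sigma(g)=\rho(\sigma
g\sigma^{-1})$.
\begin{itemize}
\item[(B)] If $\Pi$ is as in (A), then there is a continuous
  representation $\rho\colon G_E\to GL_n(\overline{\Q}_p)$, unramified
  away from $p$, with $\rho^\sigma\cong\rho^\vee\otimes
  \epsilon^{1-n}$.  At $\p$, it is de Rham with Hodge--Tate weights
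  $0,\dots,n-1$, where $\epsilon$ has weight $-1$.  Its Weil--Deligne
  representation there has the same semisimplification as the
  Langlands parameter of $\Pi_\p\otimes|\det|^{(1-n)/2}$.
\end{itemize}

\begin{prop}\label{rhobar}
  For every sufficiently large prime $n$, there is a continuous
  representation $\rb\colon G_E\to GL_n(\Fpb)$, with image $\Gamma$,
  such that
  \begin{enumerate}
  \item $\rb$ is unramified away from $p$, and
    $\rb^\sigma\cong\rb^\vee\otimes\omega^{1-n}$;
  \item the order of each inertia subgroup of $\Gamma$ is a power of
    $p$ times a divisor of $p-1$;
  \item $\Gamma$ contains the group $\mu_n$ of scalar matrices of
    order dividing $n$;
  \item $\Gamma$ has no quotient of order $n$;
  \item $\rb$ is irreducible.
  \end{enumerate}
\end{prop}
\begin{proof}
  Let $\rb$ be the semisimplified reduction of the representation
  $\rho$ in (B).  Then (1) is immediate.

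  Next we show that $\rho$ is triangular at $\p$.  This is the
  standard fact that Steinberg forms of weight zero are ordinary
  (compare \cite{geraghty}).  Let $\xi=\chi(p)$.  By (B), the
  restriction of $\rho$ to $G_{E_\p}$ is semistable, and Frobenius has
  the eigenvalues $\xi p^i$ for $0\leq i<n$ on its filtered module.
  For each $j$, the sum of the eigenlines with $i<j$ is stable under
  Frobenius and monodromy.  Its Newton number is $0+1+\dots+(j-1)$.
  Its Hodge number is a sum of $j$ distinct non-negative integers, and
  is at most the Newton number by weak admissibility.  So the two are
  equal, and the submodule is admissible.  Hence $\rho|_{G_{E_\p}}$ is
  triangular with diagonal characters $\lambda\epsilon^{-i}$, where
  $\lambda$ is the unramified character taking geometric Frobenius to
  $\xi$.  The composition factors of $\rb|_{G_{E_\p}}$ are therefore
  \begin{equation}\label{local}
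    \overline{\lambda},\quad\overline{\lambda}\omega^{-1},\quad\dots,
    \quad\overline{\lambda}\omega^{1-n}\, .
  \end{equation}
  This gives (2) at $\p$, and then (1) gives it at $\pbar$.

  Let $\phi\in G_{E_\p}$ lift geometric Frobenius, and let $z$ be the
  $n$-part of $\rb(\phi)$.  It is diagonalizable because $n\neq p$.
  Since $\omega$ has order prime to $n$, \eqref{local} shows that
  every eigenvalue of $z$ is the $n$-part of $\overline{\xi}$.  So $z$
  is a non-trivial scalar of $n$-power order, giving (3).

  By (2), a quotient of $\Gamma$ of order $n$ would give an unramified
  cyclic extension of $E$ of degree $n$.  As $n>h$, we have (4).

  Finally, consider a subrepresentation of dimension $j$.  By (4), its
  determinant is a character of $\Gamma$ of order prime to $n$.  On
  $\mu_n$ this character is $\zeta\mapsto\zeta^j$.  Hence $n\mid j$,
  which proves (5).
\end{proof}

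\section{Galois groups}
\label{sec:groups}
Sections~\ref{sec:imprim} and \ref{sec:prim} are devoted to the proof
of our main result.
\begin{thm}\label{mainthm}
  Let $E$ be an imaginary quadratic field, and let $p$ be a prime
  which splits in $E$.  For every prime $n$ in a set of density one,
  at least one of the following holds:
  \begin{enumerate}
  \item for some power $q$ of $p$, the set $\G_p(E)$ contains
    $SL_n(q)$ with $n\mid q-1$, or $SU_n(q)$ with $n\mid q+1$;
  \item there is a degree $n$ extension $L/E$, unramified away from
    $p$, whose Galois closure over $E$ has group $A_n$ or $S_n$, and
    the class number of $L$ is a multiple of $n$.
  \end{enumerate}
\end{thm}
We keep $\rb$ and $\Gamma$ from Proposition~\ref{rhobar}.  Let $Z$ be
the group of scalars in $\Gamma$, and let $\Gb=\Gamma/Z$.  Write
$\Gamma=\gal(N/E)$ and $\Gb=\gal(\Nb/E)$.  By
Proposition~\ref{rhobar}(1), $\Nb$ is Galois over $\Q$.  By
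Proposition~\ref{rhobar}(2), all ramification indices in $N/E$ are
prime to $n$, and so class field theory gives the following.
\begin{lemma}\label{classno}
  If $E\subseteq k\subseteq N$ and $\gal(N/k)$ has a quotient of order
  $n$, then $n$ divides the class number of $k$.
\end{lemma}

For $c\geq1$, let $\PP_c$ be the set of primes $n$ such that
$\ord_p(n^2-1)\leq c$ and $n$ is not of the form $(q^r-1)/(q-1)$ with
$q$ a prime power and $r\geq2$.  There are only $O(\sqrt{x}\log x)$
primes of this last form up to $x$, since those with $r=2$ are Fermat
primes.  So the density of $\PP_c$ tends to $1$ as $c\to\infty$.  It
therefore suffices to fix $c$, and to prove that (1) or (2) holds for
all sufficiently large $n\in\PP_c$.  From now on, the meaning of
``sufficiently large'' may depend on $c$.

We will use three standard results which rest on the classification of
finite simple groups.  For the first, see \cite{feit}; for the others,
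see \cite[\S\S5.1, 5.3, 5.4]{kl}.  Here $n>23$ is prime and $S$ is a
non-abelian finite simple group.
\begin{itemize}
\item[(a)] A transitive subgroup of $S_n$ is $A_n$, $S_n$, or
  $C_n\rtimes C_f$ with $f\mid n-1$, unless $n$ is of the form
  $(q^r-1)/(q-1)$.
\item[(b)] Suppose that $n$ divides the order of the Schur multiplier
  of $S$, or that a Sylow $n$-subgroup of $\Out(S)$ is not cyclic.
  Then $S$ is $PSL_r(q)$ with $n\mid\gcd(r,q-1)$, or $PSU_r(q)$ with
  $n\mid\gcd(r,q+1)$.
\item[(c)] For $r>23$, a non-trivial irreducible projective
  representation of $PSL_r(q)$ or $PSU_r(q)$ over $\Fpb$ has dimension
  at least $r$.  If the dimension is $r$, then $q$ is a power of $p$
  and the representation is a Frobenius twist of the natural one or of
  its dual.
\end{itemize}

\subsection{Imprimitive image}
\label{sec:imprim}

\begin{prop}\label{imprim}
  If $n\in\PP_c$ is sufficiently large and $\rb$ is imprimitive, then
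  statement~(2) of Theorem~\ref{mainthm} holds.
\end{prop}
\begin{proof}
  Since $n$ is prime, $\rb$ is induced from a character $\psi$ of
  $\gal(N/L)$ for a field $L$ with $[L:E]=n$.  The scalars $\mu_n$ lie
  in $\gal(N/L)$, and $\psi$ is faithful on them.  By
  Lemma~\ref{classno}, $n$ divides the class number of $L$.

  By (a), it remains to rule out $C_n\rtimes C_f$ as the group of the
  Galois closure of $L/E$.  In that case, let $k$ be the fixed field
  of $C_n$.  Then $k/E$ is cyclic of degree dividing $n-1$.  It is
  ramified at most at $\p$ and $\pbar$, with ramification indices
  dividing $(p-1)p^c$.  Hence $[k:E]\leq h(p-1)^2p^{2c}$.  By the
  Hermite--Minkowski theorem, $k$ lies in a finite set which does not
  depend on $n$.  But $n$ divides the class number of $k$ by
  Lemma~\ref{classno}, so $n$ is bounded.
\end{proof}

\subsection{Primitive image}
\label{sec:prim}
Now suppose $\rb$ is primitive.  By Clifford's theorem, and because
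$n$ is prime, every normal subgroup of $\Gamma$ is scalar or
irreducible.  We first eliminate the normalizers of Heisenberg groups.
They lead to two-dimensional representations in characteristic $n$,
which are controlled by the next lemma.

\begin{lemma}\label{weightone}
  Let $T$ be a finite set of primes and let $e\geq1$.  There is a
  finite set $\mathcal{F}$ of number fields with the following
  property.  Suppose $n$ is sufficiently large in terms of $T$ and
  $e$, and $\tau\colon G_\Q\to GL_2(\overline{\F}_n)$ is continuous,
  semisimple, odd, and unramified outside $T\cup\{\infty\}$, with all
  inertia images of order at most $e$.  Then the field cut out by
  $\tau$ is in $\mathcal{F}$.
\end{lemma}
\begin{proof}
  At each prime in $T$, the slopes of a Galois extension with
  ramification index at most $e$ are bounded \cite[\S1.3]{jones}.  So
  the Artin conductor of $\tau$ divides an integer $C\geq5$ depending
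  only on $T$ and $e$.  We may assume $n\nmid C$ and $n\notin T$.  If
  $\tau$ is reducible, then it cuts out a subfield of $\Q(\zeta_C)$.

  If $\tau$ is irreducible, then it is modular by the theorem of Khare
  and Wintenberger \cite{kw}.  Since it is unramified at the odd prime
  $n$, it arises from a Katz cuspidal eigenform of weight one and
  level $C$ over $\overline{\F}_n$, by \cite[Theorem~4.5]{edixhoven}
  together with \cite{coleman-voloch}.  On $X_1(C)$ over $\Z[1/C]$,
  the first cohomology of the line bundle of weight one cusp forms is
  finitely generated.  For large $n$ it has no $n$-torsion, and then
  all weight one cusp forms modulo $n$ lift to characteristic zero.
  By \cite[Lemme~6.11 and Th\'eor\`eme~4.1]{deligne-serre}, $\tau$ is
  the semisimplified reduction of the Artin representation attached to
  a classical weight one eigenform of level $C$.  There are finitely
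  many of these, and each cuts out a number field.
\end{proof}

\begin{prop}\label{fitting}
  If $n\in\PP_c$ is sufficiently large and $\rb$ is primitive, then
  the Fitting subgroup of $\Gamma$ is $Z$.
\end{prop}
\begin{proof}
  Otherwise, some Sylow subgroup of the Fitting subgroup is
  irreducible.  It is not a $p$-group, since a $p$-group fixes a
  non-zero vector.  So the dimension $n$ divides its order, and it is
  an $n$-group.  Thus the largest normal $n$-subgroup of $\Gb$ is
  non-trivial.  Let $\overline{A}$ be the group of elements of order
  dividing $n$ in its center, and let $A$ be the preimage of
  $\overline{A}$ in $\Gamma$.

  The group $A$ is normal and not scalar, so it is irreducible, with
  center $Z$.  Commutators define a non-degenerate alternating pairing
  $\overline{A}\times\overline{A}\to\mu_n$.  A faithful irreducible
  representation of such a group has dimension $|\overline{A}|^{1/2}$,
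  so $\overline{A}\cong C_n\times C_n$.  Suppose $g\in\Gamma$ acts
  trivially on $\overline{A}$.  Then $a\mapsto[g,a]$ defines a
  homomorphism $\overline{A}\to\mu_n$, which by non-degeneracy equals
  $a\mapsto[a_0,a]$ for some $a_0\in A$.  So $a_0^{-1}g$ centralizes
  $A$, and is scalar.  Hence $\overline{A}$ is its own centralizer in
  $\Gb$.

  Since $\overline{A}$ is characteristic in $\Gb$ and $\Nb$ is Galois
  over $\Q$, conjugation gives a representation
  \[ \tau\colon G_\Q\to\Aut(\overline{A})\cong GL_2(\F_n)\, . \]
  By Proposition~\ref{rhobar}(1), there is a matrix $J$ with
  \[ \rb(\sigma g\sigma^{-1})=\omega(g)^{1-n}\,J\,{}^t\rb(g)^{-1}J^{-1}
     \qquad\text{for all $g\in G_E$.} \]
  So $\sigma$ inverts the commutator pairing, i.e.,
  $\det\tau(\sigma)=-1$.  The representation $\tau$ is unramified at
  primes not dividing $pd$.  Its inertia images have order at most $2$
  at the primes dividing $d$.  At $p$ they have order at most
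  $(p-1)p^{2c}$, by Proposition~\ref{rhobar}(2) and
  $|GL_2(\F_n)|=n(n-1)(n^2-1)$.

  Let $k\subseteq\Nb$ be the compositum of $E$ and the field cut out
  by the semisimplification of $\tau$.  By Lemma~\ref{weightone}, $k$
  lies in a finite set which does not depend on $n$.  The group
  $\gal(\Nb/k)$ contains $\overline{A}$, and its quotient by
  $\overline{A}$ is a unipotent subgroup of $GL_2(\F_n)$.  So it is a
  non-trivial $n$-group.  By Lemma~\ref{classno}, $n$ divides the
  class number of $k$, and so $n$ is bounded.
\end{proof}

\begin{prop}\label{prim}
  If $n\in\PP_c$ is sufficiently large and $\rb$ is primitive, then
  $\Gamma=Q\times Z'$, where $Z'$ is cyclic and $Q$ is one of the
  groups in statement~(1) of Theorem~\ref{mainthm}.
\end{prop}
\begin{proof}
  The generalized Fitting subgroup of $\Gamma$ contains its
  centralizer, and $\Gamma$ is not abelian.  So by
  Proposition~\ref{fitting}, $\Gamma$ has a component.  The product of
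  the components is normal and not scalar, hence irreducible.  It acts
  by a tensor product with one factor for each component.  As $n$ is
  prime, there is a single component $Q$.  Let $S=Q/Z(Q)$.  The
  centralizer of $Q$ in $\Gamma$ is $Z$, so $\Gamma/QZ$ embeds in
  $\Out(S)$.  Since $Q$ is perfect, it lies in $SL_n(\Fpb)$, and
  $Z(Q)$ is $\mu_n$ or trivial.

  If $Z(Q)=\mu_n$, then $n$ divides the order of the Schur multiplier
  of $S$.  If $Z(Q)$ is trivial, then $\mu_n$ embeds in the center of
  $\Gamma/Q$.  In this case, let $P$ be a Sylow $n$-subgroup of
  $\Gamma/Q$.  If $P$ were abelian, then the transfer $\Gamma/Q\to P$
  would raise each element of $\mu_n$ to a power prime to $n$.  It
  would then be non-trivial, contradicting
  Proposition~\ref{rhobar}(4).  So $P$ is not abelian.  It is a
  central extension of its image in $\Out(S)$, so that image is not
  cyclic.

  In both cases (b) applies, and $S$ is $PSL_r(q)$ with
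  $n\mid\gcd(r,q-1)$, or $PSU_r(q)$ with $n\mid\gcd(r,q+1)$.  In
  particular $r\geq n$.  By (c), $r=n$, the number $q$ is a power of
  $p$, and $Q$ is conjugate to $SL_n(q)$ or $SU_n(q)$.

  The normalizer of $S$ in $PGL_n(\Fpb)$ is $PGL_n(q)$ or $PGU_n(q)$
  respectively, and it contains $S$ with index $n$.  By
  Proposition~\ref{rhobar}(4), we get $\Gb=S$, so $\Gamma=QZ$.  For
  the same reason, $\det\rb$ has order prime to $n$, and so
  $Z=\mu_n\times Z'$ with $n\nmid|Z'|$.  Therefore $\Gamma=Q\times
  Z'$.
\end{proof}

Propositions~\ref{imprim} and \ref{prim} together prove
Theorem~\ref{mainthm}.  In either case $\Gb$ has a unique non-abelian
composition factor $S$, which is $PSL_n(q)$, $PSU_n(q)$, or $A_n$.
The quotient of $\Gb$ by its largest solvable normal subgroup is $S$
or $S_n$, and the corresponding field is Galois over $\Q$.  This lets
us pass to the base field $\Q$, at the cost of slight ramification at
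the primes dividing $d$.

\begin{cor}\label{overQ}
  Infinitely many almost simple groups are Galois groups over $\Q$ of
  fields which are unramified at all primes not dividing $pd$, and
  which have ramification index at most $2$ at the primes dividing
  $d$.  In particular, there are infinitely many such groups for
  fields of discriminant $\pm2^a7^b$ with ramification index at most
  $2$ at $7$.
\end{cor}
\begin{proof}
  The group $\gal(\Nb/\Q)$ acts on $S$ by conjugation, and its image
  in $\Aut(S)$ contains $S$.  The subfield of $\Nb$ cut out by this
  action has the stated ramification.  For the last statement, take
  $E=\Q(\sqrt{-7})$ and $p=2$.
\end{proof}

\begin{rem}
  We cannot remove the prime $7$ from Corollary~\ref{overQ}.  The
  character $\chi$ of order divisible by $n$ exists because $p$ splits
  in $E$, and no prime splits in a quadratic field ramified only at
  that prime.  We also have not excluded the imprimitive case, so we
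  do not know that statement~(1) of Theorem~\ref{mainthm} holds for
  infinitely many $n$.  It holds for a set of primes $n$ of density
  one if $\G_p(E)$ contains only finitely many alternating and
  symmetric groups.
\end{rem}

Finally, we return to simple groups and a single ramified prime.

\begin{cor}\label{simplecor}
  Let $E$ be an imaginary quadratic field in which $p$ splits.  There
  is an extension $E'/E$ of degree at most $2$, unramified away from
  $p$, such that $\G_p(E')$ contains infinitely many non-abelian
  simple groups.  Every finite group is a subgroup of one of them.
  The same conclusions hold for $\G_2(\Q(\sqrt{-7},\zeta_8))$.
\end{cor}
\begin{proof}
  If $S$ is a quotient of $\Gb$ for infinitely many $n$, we take
  $E'=E$.  Otherwise, $S_n$ is a quotient of $\Gb$ for infinitely many
  $n$.  The fixed field of $A_n$ is one of the finitely many quadratic
  extensions of $E$ unramified away from $p$.  One of these occurs
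  infinitely often, and we take it for $E'$.  A group of order at most
  $n-2$ embeds in $A_n$, and $A_n$ embeds in $PSL_n(q)$ and $PSU_n(q)$
  by permutation matrices.

  If $E'\neq E$, then $E'$ is a Galois quartic field with an imaginary
  quadratic subfield, so it is biquadratic.  For $E=\Q(\sqrt{-7})$ and
  $p=2$, it is therefore $E(\sqrt{-1})$, $E(\sqrt{2})$, or
  $E(\sqrt{-2})$.  In every case $E'\subseteq E(\zeta_8)$, and a
  non-abelian simple Galois group is unchanged by an abelian extension
  of the base field.
\end{proof}

\end{document}
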